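\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\clsp}{\overline{span}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\newcommand{\B}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\FF}{\mathcal F}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Uniqueness theorems for product systems]{Uniqueness theorems for Toeplitz algebras of product systems over left cancellative monoids}
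\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the faithful representations of the reduced Toeplitz algebra of an arbitrary product system over an arbitrary left cancellative monoid. We also determine exactly when injectivity and Toeplitz covariance suffice for faithfulness: the obstructions are certain invariant ideals in the $C^*$-algebra of the Fell bundle over the group of units. This solves a problem of Kwa\'sniewski and Larsen, and replaces the hypotheses of their uniqueness theorem for Nica-Toeplitz algebras by necessary and sufficient ones. Over countable right LCM semigroups we determine when their condition (C) is automatic. Examples from affine dynamics show that the invariant ideals cannot be replaced by an aperiodicity condition on the units.
\end{abstract}

\maketitle

\section*{Introduction}

Coburn's theorem on the $C^*$-algebra of a non-unitary isometry has been extended to quasi-lattice ordered semigroups \cite{LR}, to $C^*$-correspondences \cite{FR}, and to product systems \cite{F,Fle}. For right LCM semigroups, the corresponding result is due to Kwa\'sniewski and Larsen \cite[Theorem 2.19]{KL}. They consider a compactly aligned product system $X$ over such a semigroup $P$. They assume that $X$ is amenable, and that the group of units $P^*$ is trivial or the Fell bundle $\B=\{X_h\}_{h\in P^*}$ is aperiodic. They prove that a geometric \emph{condition (C)} on a Nica covariant representation implies faithfulness on the Nica-Toeplitz algebra $\NT(X)$, and that faithfulness implies injectivity together with an algebraic condition, \emph{Toeplitz covariance}. The three properties coincide if the left actions are by compact operators. In general condition (C) is too strong, as $\OO_\infty$ shows. They leave open whether injectivity and Toeplitz covariance always imply faithfulness, and they expect that they do.

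Several cases are known. Carlsen, Kwa\'sniewski and Ortega settled the case $P=\N$ \cite[Theorem 9.1]{CKO}. The answer is also positive if $P$ embeds in a group $G$ and the associated Fell bundle over the whole of $G$ is amenable and aperiodic \cite[Proposition 2.20]{KL}. For one-dimensional fibers, Laca and Sehnem \cite[Section 5]{LS} proved uniqueness theorems over all submonoids of groups, extending results of Li \cite[Corollary 5.7.3]{CELY} and of Brownlowe, Larsen and Stammeier \cite{BLS}. For general product systems over submonoids of groups, the core of the Toeplitz algebra has been analyzed in \cite{KP,KLS}.

Our first result is a faithfulness criterion that needs no hypotheses (Theorem \ref{thm:cover}). Here $P$ is any left cancellative monoid, $X$ is any product system over $P$, and $\psi$ is any representation of $X$. We attach to $\psi$ an ideal $J_\psi$ of $C^*(\B)$, which measures the failure of Toeplitz covariance along the units. Then $C^*(\psi)$ maps canonically onto the $C^*$-algebra of the Fock representation if and only if the regular representation of $\B$ vanishes on $J_\psi$.

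Our second result identifies the ideals $J_\psi$ as the \emph{$X$-invariant} ones. It follows that Toeplitz covariance governs uniqueness exactly when every $X$-invariant ideal that misses the coefficient algebra is killed by the regular representation (Theorem \ref{thm:unique}). Aperiodicity of $\B$ is sufficient for this, so the problem above has a positive answer (Theorem \ref{thm:NT}). Aperiodicity in fact yields more, namely detection of ideals in all algebras between the core and the reduced Toeplitz algebra. For cancellative $P$ this stronger property is equivalent to aperiodicity of the units over the core (Theorem \ref{thm:aperiodic}). Finally, for countable right LCM semigroups we characterize when condition (C) is equivalent to injectivity and Toeplitz covariance (Theorem \ref{thm:C}).

The main tool is compression by an approximate unit, in the spirit of excision \cite{AAP}. It takes the place of the projections in condition (C). The passage from an ideal of the Toeplitz algebra to an ideal of $C^*(\B)$ is a noncommutative counterpart of the isotropy fibers of Christensen and Neshveyev \cite{CN}, and the reduction to the units is modeled on \cite[Theorem 5.1]{LS}.

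Section \ref{sec:prelim} fixes notation and describes the grading of the Toeplitz algebra by the left inverse hull. The uniqueness theorems are proved in Section \ref{sec:main}. In Section \ref{sec:examples} we work out the criterion in three situations. It reduces in turn to the ideal intersection property of $\B$, to topological freeness of the units, and to minimality of a semigroup of affine maps on a compact group.

\section{Preliminaries}\label{sec:prelim}

\subsection{Left cancellative monoids}
Throughout, $P$ is a left cancellative monoid with identity $e$ and group of units $P^*$. A product $pq$ is a unit only if $p$ and $q$ are units, and $pP=qP$ if and only if $q\in pP^*$. We identify $p\in P$ with the injection $r\mapsto pr$. These maps generate an inverse semigroup $S$ of partial bijections of $P$, the \emph{left inverse hull}. The domain and range of $s\in S$ are right ideals, and $s(rr')=s(r)r'$. Hence $e\in\dom s$ only if $s\in P$.

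The idempotents of $S$ are the identity maps of the \emph{constructible right ideals}, among which the empty set may occur. An idempotent other than $e$ is called \emph{proper}, and so is its domain. An element of $S$ with domain and range $P$ is a unit. Thus
\begin{equation}\label{eq:dichotomy}
s\in S\setminus P^*\quad\Longrightarrow\quad s^{-1}s\ \text{ or }\ ss^{-1}\ \text{ is proper}.
\end{equation}
We call $P$ \emph{right LCM} if each $pP\cap qP$ is empty or of the form $rP$. In that case every nonempty $s\in S$ equals $pq^{-1}$ for a pair $(p,q)$ that is unique up to right multiplication by a common unit.

\subsection{Product systems and Fell bundles}
We follow the conventions of \cite{KL}. A \emph{product system} is a $P$-graded semigroup $X=\bigsqcup_{p\in P}X_p$ of $C^*$-correspondences over $X_e=A$. Multiplication by $X_e$ is given by the module actions, and for $p\neq e$ the product induces isomorphisms $X_p\otimes_AX_q\cong X_{pq}$. The left actions $\phi_p:A\to\LL(X_p)$ may be degenerate or non-injective.

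A \emph{representation} $\psi$ of $X$ is a multiplicative map into a $C^*$-algebra which is linear on fibers, is a $*$-homomorphism on $A$, and satisfies $\psi(x)^*\psi(y)=\psi(\langle x,y\rangle)$ for $x,y\in X_p$. It is \emph{injective} if $\psi|_A$ is. We view $X$ as a subset of the $C^*$-algebra $\TT(X)$ that is universal for representations. We also write $\psi$ for the integrated homomorphism, so $\ker\psi$ is an ideal of $\TT(X)$.

The \emph{Fock representation} $l$ acts on $\FF(X)=\bigoplus_{p}X_p$ by $l(x)y=xy$. It generates the \emph{reduced Toeplitz algebra} $\TT^r(X)$. We say that $\psi$ \emph{covers} $l$ if $\ker\psi\subseteq\ker l$, that is, if $\psi(x)\mapsto l(x)$ extends to a $*$-homomorphism $C^*(\psi)\to\TT^r(X)$.

The fibers over the units form a saturated Fell bundle $\B=\{X_h\}_{h\in P^*}$, and all $X_p$ are essential if $P^*\neq\{e\}$, see \cite[Remark 1.3]{KL}. The involution of $\B$ agrees with that of $\TT(X)$. Indeed, for $b\in X_h$ both adjoints multiply $c\in X_h$ to $\langle b,c\rangle$, and $X_hX_{h^{-1}}$ is total in $A$. Let $\lambda$ be the regular representation of $C^*(\B)$ and let $\epsilon:C^*(\B)\to A$ be the canonical expectation. An ideal of $C^*(\B)$ lies in $\ker\lambda$ if and only if $\epsilon$ vanishes on it \cite[Chapter 19]{Exel}.

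A Fell bundle $\{B_g\}$ is \emph{aperiodic} \cite{KS} if $\inf\{\|dzd\|:d\in D^+,\ \|d\|=1\}=0$ for all $g\neq e$, all $z\in B_g$, and all nonzero hereditary subalgebras $D\subseteq B_e$. The following is standard, cf.\ \cite[Section 4]{KS}.

\begin{lem}\label{lem:kishimoto}
Let $\{B_g\}$ be aperiodic, let $a\in B_e^+$ and $\varepsilon>0$, and let $z_1,\dots,z_n$ lie in fibers over elements other than $e$. There is a positive contraction $d\in B_e$ with $\|dad\|>\|a\|-\varepsilon$ and $\sum_j\|dz_jd\|<\varepsilon$.
\end{lem}
\begin{proof}
We may assume that $\|a\|=1$ and $n\geq1$. Fix a small $\delta>0$. For a positive element $c$ of norm one, let $D(c)\neq0$ be the hereditary subalgebra generated by $(c-1+\delta)_+$. Then $\|d-cd\|\le\delta$ for all contractions $d\in D(c)$. Put $d_0=a$, and choose successively positive elements $d_j\in D(d_{j-1})$ of norm one with $\|d_jz_jd_j\|<\delta$. The algebras $D(d_j)$ decrease. So $d=d_n$ satisfies $\|dad\|\geq1-\delta$ and $\|dz_jd\|\le\delta(1+2\|z_j\|)$.
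\end{proof}

\subsection{The grading by the left inverse hull}
A \emph{word} is a product in $\TT(X)$ of letters $x$ and $x^*$ with $x\in X$. For $x\in X_p$ we give $x$ the type $p$ and $x^*$ the type $p^{-1}$. The \emph{type} of a word is the product in $S$ of the types of its letters. Let $T_s$ be the closed span of the words of type $s$. Then $T_sT_{s'}\subseteq T_{ss'}$ and $T_s^*=T_{s^{-1}}$, and these spaces have dense span in $\TT(X)$. For submonoids of groups, versions of the next lemma appear in \cite[Proposition 2.3]{KP} and \cite[Lemma 2.2]{KLS}.

\begin{lem}\label{lem:words}
If $r\in\dom s$, then $T_sX_r\subseteq X_{s(r)}$. Moreover, $T_p=X_p$ for $p\in P$.
\end{lem}
\begin{proof}
The first claim follows letter by letter from $X_pX_r\subseteq X_{pr}$ and $X_p^*X_{pr}\subseteq X_r$. The last inclusion is trivial for $p=e$. For $p\ne e$ it holds because $X_pX_r$ is total in $X_{pr}$.

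Consider a word of type $p\in P$. The type of its last letter is defined at $e$. So this letter lies in some $X_q$, or in $X_h^*=X_{h^{-1}}$ for some $h\in P^*$. Now apply the first claim to the rest of the word.
\end{proof}

With $f$ running through the idempotents of $S$, we put
\begin{gather*}
C_s=\clsp\{T_{sf}\}\quad(s\in S),\qquad C=C_e,\qquad R=\clsp\{X_h:h\in P^*\},\\
N=\clsp\{T_f: f\text{ proper}\},\qquad M=\clsp\{T_{hf}: h\in P^*,\ f\text{ proper}\}.
\end{gather*}
The multiplication rules for the spaces $T_s$ show the following. The \emph{core} $C=A+N$ is a $C^*$-algebra containing $N$ as an ideal. Likewise $R+M$ is a $C^*$-algebra containing $M$ as an ideal, and $N\subseteq M$. Each $C_s$ is a Hilbert $C$-bimodule, and $XCX^*$ contains the subsets $xCx^*\subseteq C$, $x\in X$. The spaces
\[
\DD_h=\overline{l(C_h)},\qquad h\in P^*,
\]
form a Fell bundle $\DD$ with unit fiber $l(C)$. We call it the \emph{core bundle}.

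\begin{defn}\label{def:toeplitz}
A representation $\psi$ of $X$ is \emph{Toeplitz covariant} if $\psi(A)\cap\psi(N)=0$.
\end{defn}

\subsection{Nica covariant representations}
In this subsection $P$ is right LCM and $X$ is \emph{compactly aligned}. This means that $(k\otimes1)(k'\otimes1)\in\KK(X_r)$ whenever $k\in\KK(X_p)$, $k'\in\KK(X_q)$ and $pP\cap qP=rP$. Let $\psi^{(p)}$ be the homomorphism on $\KK(X_p)$ given by $\Theta_{x,y}\mapsto\psi(x)\psi(y)^*$. A representation is \emph{Nica covariant} if $\psi^{(p)}(k)\psi^{(q)}(k')$ equals $\psi^{(r)}((k\otimes1)(k'\otimes1))$ when $pP\cap qP=rP$, and vanishes when $pP\cap qP=\emptyset$. These are relations between elements of $C$, and $l$ satisfies them.

The universal algebra for these relations is $\NT(X)$, and $\psi\rtimes P$ denotes the integrated form of $\psi$ on it. We call $X$ \emph{amenable} if $l\rtimes P$ is injective. This is amenability of $\KK_X$ in the terminology of \cite{KL}.

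Suppose that $\psi$ is Nica covariant and acts on a Hilbert space $H$. Let $Q^\psi_q$ be the projection onto the closed span of $\psi(X_q)H$. These projections commute \cite[Lemma 2.14]{KL}. \emph{Condition (C)} requires the map $A\ni a\mapsto\psi(a)\prod_{q\in F}(1-Q_q^\psi)$ to be injective for every finite $F\subseteq P\setminus P^*$.

\begin{lem}\label{lem:LCM}
Let $\psi$ be Nica covariant and put $W_{p,q}=\clsp\psi(X_p)\psi(X_q)^*$. Then
\[
\psi(N)=\clsp\{W_{q,q}:q\notin P^*\},\qquad \psi(M)=\clsp\{W_{hq,q}:h\in P^*,\ q\notin P^*\}.
\]
If $\psi$ is injective, then Definition \ref{def:toeplitz} agrees with \cite[Definition 2.15]{KL}, which requires $\psi(A)\cap\clsp\{W_{q,q}:q\in F\}=0$ for all finite $F\subseteq P\setminus P^*$.
\end{lem}
\begin{proof}
By \cite[Proposition 2.10]{KL}, the product $W_{p,q}W_{p',q'}$ is zero if $qP\cap p'P=\emptyset$. It lies in $W_{pq^{-1}r,\,q'p'^{-1}r}$ if $qP\cap p'P=rP$. Since $\B$ is saturated, $W_{ph,qh}=W_{p,q}$ for $h\in P^*$. Induction on the length of a word now gives $\overline{\psi(T_{pq^{-1}})}=W_{p,q}$ and $\psi(T_\emptyset)=0$. This proves the two formulas.

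Clearly Definition \ref{def:toeplitz} implies the condition from \cite{KL}. Conversely, assume that condition. Let $F\subseteq P\setminus P^*$ be finite and such that $\{qP:q\in F\}\cup\{\emptyset\}$ is closed under intersections. Then $N_F=\clsp\{W_{q,q}:q\in F\}$ is an ideal in the $C^*$-algebra $\psi(A)+N_F$. The homomorphism $a\mapsto\psi(a)+N_F$ is injective, so $\dist(\psi(a),N_F)=\|a\|$. The union of the algebras $N_F$ is dense in $\psi(N)$. Hence $\dist(\psi(a),\psi(N))=\|a\|$.
\end{proof}

\section{Representations of Toeplitz algebras of product systems}\label{sec:main}

Until Subsection \ref{sub:NT}, $X$ is an arbitrary product system over an arbitrary left cancellative monoid $P$.

\subsection{Representations induced from the units}
Let $\sigma$ be a nondegenerate representation of $C^*(\B)$ on a Hilbert space $K$, and put $K_p=X_p\otimes_AK$. For $h\in P^*$ the formula
\[
xb\otimes k\longmapsto x\otimes\sigma(b)k,\qquad x\in X_p,\ b\in X_h,\ k\in K,
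\]
defines a unitary $K_{ph}\to K_p$. These unitaries are compatible with multiplication in $P^*$, and $P^*$ acts freely on $P$ from the right. We may therefore use them to identify $K_{ph}$ with $K_p$. We identify $K_e$ with $K$, and we put
\[
\FF_\sigma=\bigoplus_{pP^*\in P/P^*}K_p,\qquad l^\sigma(x)(y\otimes k)=xy\otimes k .
\]
This formula respects the identifications. The map $qP^*\mapsto pqP^*$ is injective, so $l^\sigma(x)$ is bounded and $l^\sigma$ is a representation of $X$. If $x\in X_p$, then $l^\sigma(x)^*$ vanishes on $K_r$ for $r\notin pP$. Together with Lemma \ref{lem:words} this gives, for $w\in T_s$ and $y\in X_r$,
\begin{equation}\label{eq:action}
l^\sigma(w)(y\otimes k)=\begin{cases}wy\otimes k&\text{if }r\in\dom s,\\0&\text{otherwise.}\end{cases}
\end{equation}
In the same way, $l(w)y$ equals $wy$ if $r\in\dom s$ and is zero otherwise.

\begin{lem}\label{lem:E}
The canonical map $C^*(\B)\to R$ is an isomorphism. There is a conditional expectation $E:\TT(X)\to R$ that vanishes on $T_s$ for all $s\notin P^*$. Put $E_e=\epsilon\circ E$. Then $\|E_e(t)\|\le\|l(t)\|$ for $t\in\TT(X)$, and for every ideal $I$ of $\TT(X)$ we have
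\begin{gather}
I\subseteq\ker l^\sigma\iff E(I)\subseteq\ker\sigma,\label{eq:galois}\\
I\subseteq\ker l\iff E_e(I)=0\iff E(I)\subseteq\ker\lambda.\label{eq:fock}
\end{gather}
\end{lem}
\begin{proof}
The subspace $K$ reduces $l^\sigma(R)$, and $\B$ acts on it by $\sigma$. If $s\notin P^*$, then either $e\notin\dom s$ or $s(e)\notin P^*$. In both cases the compression of $l^\sigma(T_s)$ to $K$ is zero by \eqref{eq:action}. Taking $\sigma$ faithful proves the first two claims.

For every $\sigma$, the compression of $l^\sigma(t)$ to $K$ is then $\sigma(E(t))$. Hence
\[
\langle x\otimes k,\,l^\sigma(t)(y\otimes k')\rangle=\langle k,\,\sigma(E(x^*ty))k'\rangle,\qquad x,y\in X,
\]
and \eqref{eq:galois} follows. Similarly,
\begin{equation}\label{eq:coefficient}
\langle x,l(t)y\rangle=E_e(x^*ty),\qquad x\in X_p,\ y\in X_q .
\end{equation}
Indeed, for $t\in T_s$ both sides equal $x^*ty$ if $s(q)=p$, and both vanish otherwise. Letting $x$ and $y$ run through an approximate unit of $A$ gives the norm inequality. The first equivalence in \eqref{eq:fock} follows from this inequality and \eqref{eq:coefficient}. The second holds because $E(I)$ is an algebraic ideal of $R$.
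\end{proof}

From now on we identify $R$ with $C^*(\B)$.

\begin{lem}\label{lem:induced}
Suppose that $\sigma|_A$ is faithful. Then $l^\sigma$ is injective and Toeplitz covariant, and $\|l^\sigma(c)\|=\|l(c)\|$ for all $c\in C$. If $P$ is right LCM and $X$ is compactly aligned, then $l^\sigma$ is Nica covariant for every $\sigma$, and it satisfies condition (C) when $\sigma|_A$ is faithful.
\end{lem}
\begin{proof}
For $c\in C$, the operator $l(c)$ preserves each $X_p$, and $l^\sigma(c)$ acts on $K_p$ as $l(c)|_{X_p}\otimes1$. So $\|l^\sigma(c)\|\le\|l(c)\|$, with equality if $\sigma|_A$ is faithful. The inequality transfers Nica covariance from $l$ to $l^\sigma$. The remaining claims hold because $l^\sigma(N)K=0$, and $K$ is orthogonal to the range of $l^\sigma(X_q)$ for $q\notin P^*$.
\end{proof}

\subsection{Faithfulness}
Fix an approximate unit $(u_i)$ of $N$ and put $v_i=1-u_i$ in the unitization of $\TT(X)$. For a representation $\psi$ of $X$ we define a closed ideal of $C^*(\B)$ by
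\[
J_\psi=\{b\in R:\psi(b)\in\psi(M)\}.
\]

\begin{lem}\label{lem:excision}
For every $t\in\TT(X)$ we have
\begin{equation}\label{eq:excision}
\lim_i\|v_i(t-E(t))v_i\|=0 .
\end{equation}
For every representation $\psi$ we have $J_\psi=E(\ker\psi)$. Moreover, $J_\psi\cap A=0$ if and only if $\psi$ is injective and Toeplitz covariant.
\end{lem}
\begin{proof}
It suffices to prove \eqref{eq:excision} for $t\in T_s$ with $s\notin P^*$. By \eqref{eq:dichotomy}, $t^*t\in N$ or $tt^*\in N$. Accordingly $\|tv_i\|\to0$ or $\|v_it\|\to0$.

Suppose that $b\in R$, $m\in M$ and $\psi(b)=\psi(m)$. Since $E(M)=0$, we get $b=E(b-m)\in E(\ker\psi)$. Conversely, let $b=E(t)$ with $\psi(t)=0$. By \eqref{eq:excision},
\[
\psi(v_ibv_i)=\psi(v_i(b-t)v_i)\longrightarrow0 .
\]
Now $b-v_ibv_i\in M$ and $\psi(M)$ is closed, so $b\in J_\psi$. If in addition $b\in A$, then $b-v_ibv_i\in N$, and hence $\psi(b)\in\psi(N)$. Thus $J_\psi\cap A=\{a\in A:\psi(a)\in\psi(N)\}$.
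\end{proof}

\begin{thm}[Faithfulness criterion]\label{thm:cover}
For any representation $\psi$ of $X$ the following are equivalent:
\begin{itemize}
\item[(i)] $\psi$ covers the Fock representation;
\item[(ii)] $J_\psi\subseteq\ker\lambda$;
\item[(iii)] $\|b_e\|\le\|\psi(\sum_hb_h+m)\|$ for all $m\in M$ and all finite sums with $b_h\in X_h$, $h\in P^*$;
\item[(iv)] $\ker\psi\cap(R+M)\subseteq\ker l$.
\end{itemize}
\end{thm}
\begin{proof}
Lemma \ref{lem:excision} and \eqref{eq:fock} give (i)$\Leftrightarrow$(ii), and (i)$\Rightarrow$(iv) is trivial. Assume (iv). Then $\|l(t)\|\le\|\psi(t)\|$ on the $C^*$-algebra $R+M$. Since $\|E_e(t)\|\le\|l(t)\|$, we get (iii). Finally, (iii) implies by continuity that $\epsilon(J_\psi)=0$, which is (ii).
\end{proof}

\begin{cor}\label{cor:reduced}
A representation of $\TT^r(X)$ is faithful if and only if it is faithful on $l(R+M)$. If $P^*=\{e\}$, this happens if and only if the underlying representation of $X$ is injective and Toeplitz covariant.
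\end{cor}
\begin{proof}
Use (iv) for the first claim. For the second use (ii) and Lemma \ref{lem:excision}, noting that $R=A$ and $\ker\lambda=0$.
\end{proof}

For submonoids of groups and $X_p=\C$, the first statement is \cite[Theorem 5.1]{LS}.

\subsection{The uniqueness property}

\begin{defn}
We say that $X$ has the \emph{uniqueness property} if every injective Toeplitz covariant representation of $X$ covers $l$. An ideal $J$ of $C^*(\B)$ is \emph{$X$-invariant} if
\[
l^\sigma(J)\subseteq l^\sigma(M)
\]
for a nondegenerate representation $\sigma$ with kernel $J$.
\end{defn}

By \eqref{eq:galois}, the kernel of $l^\sigma$ depends only on $J$, so the choice of $\sigma$ is irrelevant. The ideal $J$ always vanishes on the summand $K$ of $\FF_\sigma$. Invariance asks that its action on the remaining summands come from words of non-invertible type.

\begin{thm}[Characterization of uniqueness]\label{thm:unique}
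The $X$-invariant ideals are exactly the ideals $J_\psi$, where $\psi$ is a representation of $X$. The following are equivalent:
\begin{itemize}
\item[(i)] $X$ has the uniqueness property;
\item[(ii)] $l^\sigma$ covers $l$ whenever $\sigma|_A$ is faithful;
\item[(iii)] every $X$-invariant ideal $J$ with $J\cap A=0$ is contained in $\ker\lambda$.
\end{itemize}
\end{thm}
\begin{proof}
By \eqref{eq:galois} and Lemma \ref{lem:excision}, we always have $J_{l^\sigma}\subseteq\ker\sigma$. So $\ker\sigma$ is $X$-invariant if and only if it equals $J_{l^\sigma}$. Conversely, suppose that $\ker\sigma=J_\psi=E(\ker\psi)$. Then $\ker\psi\subseteq\ker l^\sigma$ by \eqref{eq:galois}. Applying $E$ gives $J_\psi\subseteq J_{l^\sigma}$, so $J_\psi$ is $X$-invariant.

Lemma \ref{lem:induced} gives (i)$\Rightarrow$(ii). Assume (ii), and let $J=\ker\sigma$ be $X$-invariant with $J\cap A=0$. Then $J=J_{l^\sigma}\subseteq\ker\lambda$ by Theorem \ref{thm:cover}. Finally, assume (iii) and let $\psi$ be injective and Toeplitz covariant. Then $J_\psi$ is $X$-invariant and $J_\psi\cap A=0$. Hence $\psi$ covers $l$ by Theorem \ref{thm:cover}.
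\end{proof}

In particular, $X$ has the uniqueness property if $P^*=\{e\}$, or if $A$ detects ideals in $C^*(\B)$. Here a subalgebra \emph{detects ideals} if it has nonzero intersection with every nonzero ideal.

\subsection{Aperiodicity}
We next combine \eqref{eq:excision} with the usual pinching argument for aperiodic actions, cf.\ \cite[Section 4]{KS}.

\begin{lem}\label{lem:pinch}
Suppose that $\B$ or $\DD$ is aperiodic. Let $\psi$ be a representation with $\|\psi(c)\|=\|l(c)\|$ for all $c\in C$. Let $t\in\TT(X)^+$, $a=E_e(t)$ and $\varepsilon>0$. There is a contraction $c\in C$ such that
\[
\|\psi(c^*(t-a)c)\|<\varepsilon\qquad\text{and}\qquad\|\psi(c^*ac)\|>\|a\|-\varepsilon .
\]
\end{lem}
\begin{proof}
Choose $b_j\in X_{h_j}$, $j=1,\dots,n$, with $h_j\in P^*\setminus\{e\}$ and $\|E(t)-a-\sum_jb_j\|<\varepsilon/3$. It suffices to find a contraction $c\in C$ with
\[
\|c^*(t-E(t))c\|<\tfrac\varepsilon3,\qquad \sum_j\|l(c^*b_jc)\|<\tfrac\varepsilon3,\qquad \|l(c^*ac)\|>\|a\|-\varepsilon .
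\]
Indeed, $c^*b_jc\in C_{h_j}$, and $\psi$ and $l$ give the same norm on $C_{h_j}$ because $C_{h_j}^*C_{h_j}\subseteq C$.

Let $\B$ be aperiodic. Lemma \ref{lem:kishimoto} gives a positive contraction $d\in A$ with $\|dad\|>\|a\|-\varepsilon$ and $\sum_j\|db_jd\|<\varepsilon/3$. Put $c=dv_i$. The first inequality holds for large $i$, by \eqref{eq:excision} applied to $dtd$. The second is clear. The third holds because $E_e(c^*ac)=dad$.

Let $\DD$ be aperiodic. Fix $i$ with $\|v_i(t-E(t))v_i\|<\varepsilon/3$. The element $l(v_iav_i)\in\DD_e^+$ has norm $\|a\|$, since $E_e(v_iav_i)=a$. Apply Lemma \ref{lem:kishimoto} to this element and to $l(v_ib_jv_i)\in\DD_{h_j}$. Lift the resulting element to a positive contraction $d\in C$, and put $c=v_id$.
\end{proof}

We say that $P^*$ \emph{acts freely} if $hp=p$ with $h\in P^*$ and $p\in P$ forces $h=e$. This holds whenever $P$ is cancellative.

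\begin{thm}[Aperiodic units]\label{thm:aperiodic}
Consider the following conditions:
\begin{itemize}
\item[(i)] the Fell bundle $\B$ is aperiodic;
\item[(ii)] the core bundle $\DD$ is aperiodic;
\item[(iii)] $l(C)$ detects ideals in every $C^*$-algebra $B$ with $l(C)\subseteq B\subseteq\TT^r(X)$.
\end{itemize}
Each of (i) and (ii) implies both (iii) and the uniqueness property. If $P^*$ acts freely, then (ii) and (iii) are equivalent.
\end{thm}
\begin{proof}
Assume (i) or (ii). Let $\sigma|_A$ be faithful and let $t\geq0$ lie in $\ker l^\sigma$. By Lemma \ref{lem:induced} we may apply Lemma \ref{lem:pinch} to $l^\sigma$. This gives $\|E_e(t)\|<2\varepsilon$ for every $\varepsilon>0$. So $l^\sigma$ covers $l$ by \eqref{eq:fock}, and Theorem \ref{thm:unique} yields the uniqueness property.

Suppose that (iii) fails, and let $I\neq0$ be an ideal of $B$ with $I\cap l(C)=0$. Choose a positive contraction $t\in\TT(X)$ with $0\neq l(t)\in I$. By \eqref{eq:coefficient} there is a contraction $x\in X$ with $a=E_e(x^*tx)\neq0$. Let $0<\varepsilon<\|a\|$, and let $c$ be given by Lemma \ref{lem:pinch} for $l$ and $x^*tx$. Put $y=l(xc)$ and $g=l(c^*ac)$, so that
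\[
\|y^*l(t)y-g\|<\varepsilon,\qquad \|g\|>\|a\|-\varepsilon .
\]
Both $yy^*$ and $ygy^*$ lie in $l(C)$. Hence $yy^*l(t)yy^*$ belongs to $I$, and it is within $\varepsilon$ of $ygy^*$. The quotient map $B\to B/I$ is isometric on $l(C)$, so $\|ygy^*\|\le\varepsilon$. On the other hand $y^*y\ge y^*l(t)y$, which gives
\[
\|ygy^*\|=\|g^{1/2}y^*yg^{1/2}\|\geq\|g\|^2-\varepsilon\geq(\|a\|-\varepsilon)^2-\varepsilon .
\]
For small $\varepsilon$ this is a contradiction.

Finally, let $P^*$ act freely and assume (iii). Compression to the diagonal of $\bigoplus_pX_p$ is a faithful positive map on $\LL(\FF(X))$. It fixes $\DD_e$. It kills $\DD_h$ for $h\neq e$, because $\DD_h$ maps $X_p$ into $X_{hp}$. Hence $l(R+M)=\clsp\{\DD_h:h\in P^*\}$ is the reduced section algebra $C^*_r(\DD)$, see \cite[Chapter 19]{Exel}. We now use a theorem of Kwa\'sniewski and Meyer, namely the group-graded case of \cite[Theorem D]{KM2}. It says that if $\DD_e$ detects ideals in all intermediate $C^*$-algebras of $\DD_e\subseteq C^*_r(\DD)$, then
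\[
\inf\{\dist(dzd,\DD_e):d\in D^+,\ \|d\|=1\}=0
\]
for every $z\in C_r^*(\DD)$ and every nonzero hereditary subalgebra $D\subseteq\DD_e$. For $z\in\DD_h$ with $h\neq e$, this distance equals $\|dzd\|$, since the projection onto $\DD_h$ is contractive. This proves (ii).
\end{proof}

\subsection{Uniqueness theorems for Nica-Toeplitz algebras}\label{sub:NT}
In this subsection $P$ is right LCM and $X$ is compactly aligned.

\begin{thm}[Uniqueness Theorem for $\NT(X)$]\label{thm:NT}
Consider the following conditions on a Nica covariant representation $\psi$ of $X$ on a Hilbert space:
\begin{itemize}
\item[(i)] $\psi$ satisfies condition (C);
\item[(ii)] $\psi\rtimes P$ is faithful on $\NT(X)$;
\item[(iii)] $\psi$ is injective and Toeplitz covariant.
\end{itemize}
Each of (i) and (ii) implies (iii), and the following statements are equivalent:
\begin{itemize}
\item[(a)] (iii)$\Rightarrow$(ii) for every $\psi$;
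\item[(b)] (i)$\Rightarrow$(ii) for every $\psi$;
\item[(c)] $X$ is amenable, and every $X$-invariant ideal $J$ with $J\cap A=0$ lies in $\ker\lambda$.
\end{itemize}
In particular, (ii) and (iii) are equivalent if $X$ is amenable and either $P^*=\{e\}$, or $\B$ is aperiodic, or $\DD$ is aperiodic.
\end{thm}
\begin{proof}
For $q\in F$, the operator $\prod_{q'\in F}(1-Q_{q'}^\psi)$ annihilates $W_{q,q}$. So (i)$\Rightarrow$(iii) by Lemma \ref{lem:LCM}. If (ii) holds, then $\psi$ covers $l$. Hence $J_\psi\cap A\subseteq\ker\lambda\cap A=0$, which gives (iii).

It follows that (a)$\Rightarrow$(b). Assume (b). By Lemma \ref{lem:induced}, $l^\sigma\rtimes P$ is faithful whenever $\sigma|_A$ is faithful. In particular every such $l^\sigma$ covers $l$, and Theorem \ref{thm:unique} gives the condition on ideals. Now take $\sigma$ with $\ker\sigma=\ker\lambda$. Then $\ker l^\sigma=\ker l$ by \eqref{eq:galois} and \eqref{eq:fock}, so $X$ is amenable.

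Assume (c) and let $\psi$ satisfy (iii). By Theorem \ref{thm:unique}, $\ker(\psi\rtimes P)\subseteq\ker(l\rtimes P)=0$. This proves (a). The last sentence of the theorem follows from Theorems \ref{thm:unique} and \ref{thm:aperiodic}.
\end{proof}

The last sentence answers the question raised after \cite[Theorem 2.19]{KL}. If $X$ is amenable but (c) fails, then the faithful representations of $\NT(X)$ are still described by Theorem \ref{thm:cover}, with $\psi(M)$ as in Lemma \ref{lem:LCM}.

It remains to decide when (iii) implies (i). For a finite set $F\subseteq P\setminus P^*$, Nica covariance shows that
\[
I_F=\clsp\{l^{(r)}(\KK(X_r)):r\in FP\}
\]
is an ideal of $l(C)$. Its annihilator in $l(C)$ is $I_F^\perp=\{c\in l(C):c\,l(X_q)=0\text{ for all }q\in F\}$.

\begin{thm}[Necessity of condition (C)]\label{thm:C}
Suppose that for every finite $F\subseteq P\setminus P^*$ and every $a\in A$,
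\begin{equation}\label{eq:annihilator}
l(a)I_F^\perp=0\quad\Longrightarrow\quad a=0 .
\end{equation}
Then every injective, Nica covariant and Toeplitz covariant representation of $X$ satisfies condition (C). The converse holds if $P$ is countable.
\end{thm}
\begin{proof}
Let $\psi$ be such a representation on $H$. By \cite[Theorem 2.17(i)]{KL}, both $\psi\rtimes P$ and $l\rtimes P$ are faithful on the image of $C$ in $\NT(X)$. So $\psi|_C=\pi\circ l|_C$ for a faithful representation $\pi$ of $l(C)$. The operator $Q=\prod_{q\in F}(1-Q_q^\psi)$ is the projection onto $(\pi(I_F)H)^\perp$. Hence $Q\pi(c)=\pi(c)$ for $c\in I_F^\perp$. If $\psi(a)Q=0$, then $\pi(l(a)I_F^\perp)=0$, and \eqref{eq:annihilator} gives $a=0$.

Conversely, let $P$ be countable. Suppose that the ideal $A_0=\{a\in A:l(a)I_F^\perp=0\}$ is nonzero for some $F$. Let $\Omega$ be the spectrum of $l(C)$. Let $U$ and $V$ be the open sets of those $[\pi]\in\Omega$ that do not vanish on $l(A_0)$ and on $I_F$, respectively. The spectrum of $I_F^\perp$ is $\Omega\setminus\overline V$, and it is disjoint from $U$. Thus $U\setminus V\subseteq\overline V\setminus V$ is nowhere dense.

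For $s\in S$, induction by the Hilbert $l(C)$-bimodule $\overline{l(C_s)}$ gives a homeomorphism $\theta_s$ between open subsets of $\Omega$ \cite[Corollary 3.33]{RW}. The semigroup $S$ is countable and $\Omega$ is a Baire space \cite[3.4.13]{Dix}. Therefore
\[
\Omega_0=\Omega\setminus\bigcup_{s\in S}\theta_s^{-1}(U\setminus V)
\]
is dense in $\Omega$.

Let $[\pi]\in\Omega_0$. Extend $\pi$ to an irreducible representation $\rho$ of $\TT^r(X)$ on a space $H_\rho\supseteq H_\pi$ \cite[2.10.2]{Dix}. The subspaces $H_s=\clsp\rho(l(C_s))H_\pi$, $s\in S$, have dense span in $H_\rho$. Each $H_s$ is either zero or carries an irreducible representation of $l(C)$ of class $\theta_s[\pi]\notin U\setminus V$. So either $l(A_0)$ kills $H_s$, or $I_F$ acts nondegenerately on $H_s$. It follows that $\rho(l(A_0))H_\rho\subseteq\clsp\rho(I_F)H_\rho$.

Let $\psi$ be the direct sum of the representations $\rho\circ l$ over all $[\pi]\in\Omega_0$. It is Nica covariant. The sum of the $\rho$ is faithful on $l(C)$ because $\Omega_0$ is dense, so $\psi$ is injective and Toeplitz covariant. But $\psi(A_0)\prod_{q\in F}(1-Q_q^\psi)=0$, so $\psi$ fails condition (C).
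\end{proof}

\begin{rem}
If all left actions are by compact operators, then $I_F^\perp$ contains the compression of $l(a^*)$ to $\bigoplus_{r\notin FP}X_r$. So \eqref{eq:annihilator} holds, and we recover the last part of \cite[Theorem 2.19]{KL}.

Compactness is not necessary. Let $A=\C$, let $P$ be a free monoid on infinitely many generators, and let the fibers be any nonzero Hilbert spaces. Given $F$, choose a generator $p$ with which no element of $F$ begins. Then $I_F^\perp$ contains $l^{(p)}(\KK(X_p))$, so \eqref{eq:annihilator} holds.
\end{rem}

\begin{rem}
We have proved the converse in Theorem \ref{thm:aperiodic} only when $P^*$ acts freely, and the converse in Theorem \ref{thm:C} only when $P$ is countable. Theorems \ref{thm:cover}, \ref{thm:unique} and \ref{thm:NT} carry no such restrictions.
\end{rem}

\section{Product systems with nontrivial units}\label{sec:examples}

\subsection{Product systems of finite type}
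Under two finiteness assumptions, invariance of ideals is automatic.

\begin{prop}\label{prop:finite}
Let $X$ be compactly aligned over a right LCM semigroup $P$. Suppose that $P\setminus P^*=FP$ for a finite set $F$, and that $\phi_p(A)\subseteq\KK(X_p)$ for all $p$. Then every ideal of $C^*(\B)$ is $X$-invariant.
\end{prop}
\begin{proof}
Let $\psi=l^\sigma$. Then $Q=\prod_{q\in F}(1-Q^\psi_q)$ is the projection onto $K$. The operator $1-Q$ is a linear combination of projections $Q_r^\psi$ with $r\notin P^*$, and $\psi(a)Q_r^\psi=\psi^{(r)}(\phi_r(a))$ for $a\in A$. Hence $\psi(a)(1-Q)\in\psi(N)$. For $b\in\ker\sigma$ we have $\psi(ba)Q=0$, and so
\[
\psi(ba)=\psi(b)\psi(a)(1-Q)\in\psi(M).
\]
Let $a$ run through an approximate unit of $A$.
\end{proof}

For these systems, the uniqueness property therefore depends on $\B$ alone. Suppose also that $A$ is separable and that $P^*$ is cyclic of infinite or square-free order. Then $\ker\lambda=0$, and $A$ detects ideals in $C^*(\B)$ if and only if $\B$ is aperiodic \cite[Theorem 9.12]{KM1}. In this case the aperiodicity hypothesis of \cite{KL} is optimal.

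\subsection{Topologically free units}
At the other extreme, the monoid alone can force uniqueness. Condition (i) below is due to Laca and Sehnem, who proved the equivalence of (i) and (iii) for submonoids of groups, in terms of their universal Toeplitz algebra \cite[Section 5]{LS}.

\begin{prop}\label{prop:topfree}
Let $P$ be a left cancellative monoid on which $P^*$ acts freely. The following are equivalent:
\begin{itemize}
\item[(i)] for every $h\in P^*\setminus\{e\}$ and all proper constructible right ideals $Z_1,\dots,Z_n$, there is $q\in P\setminus\bigcup_jZ_j$ with $hq\notin qP^*$;
\item[(ii)] every product system over $P$ with injective left actions has the uniqueness property;
\item[(iii)] the trivial product system $X_p=\C$ has the uniqueness property.
\end{itemize}
\end{prop}
\begin{proof}
(i)$\Rightarrow$(ii). We first show, by induction on $|F|$, that $q$ in (i) can be chosen to work for all $h$ in a finite set $F\subseteq P^*\setminus\{e\}$. For $F=\emptyset$ take $q=e$. Suppose that $q$ works for $F$ but not for a further unit $g\neq e$. Then $gq=qg'$ with $g'\in P^*$, and $g'\neq e$ by freeness. The constructible right ideals
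\[
q^{-1}Z_j\quad(1\le j\le n),\qquad q^{-1}(hqP\cap h^{-1}qP)\quad(h\in F)
\]
are proper, because $q\notin Z_j$ and $hqP\neq qP$. By (i) there is $r$ outside all of them with $g'r\notin rP^*$. Then $qr\notin\bigcup_jZ_j$ and $gqr=qg'r\notin qrP^*$. If $hqr\in qrP^*$ for some $h\in F$, then $qr\in hqP\cap h^{-1}qP$, which is excluded. So $qr$ works for $F\cup\{g\}$.

Now let $\sigma|_A$ be faithful. Let $b=\sum_hb_h$ be a finite sum with $b_h\in X_h$, and let $m$ be a finite sum of elements of spaces $T_{g_jf_j}$ with $g_j\in P^*$ and $f_j$ proper. Choose $q\notin\bigcup_j\dom f_j$ such that $hq\notin qP^*$ whenever $h\neq e$ and $b_h\neq0$. By \eqref{eq:action}, the compression of $l^\sigma(b+m)$ to $K_q$ is $\phi_q(b_e)\otimes1$, which has norm $\|b_e\|$. So $l^\sigma$ covers $l$ by Theorem \ref{thm:cover}(iii), and Theorem \ref{thm:unique} applies.

(ii)$\Rightarrow$(iii) is trivial.

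(iii)$\Rightarrow$(i). Let $w_p$ be the isometry $1\in X_p$, and let $\sigma$ be the trivial character of $P^*$. Then $l^\sigma$ acts on $\ell^2(P/P^*)$. Suppose that (i) fails for $h$ and $Z_1,\dots,Z_n$. Let $z_j$ be a word in the $w_p$ whose type is the identity map of $Z_j$, and put $t=(1-w_h)\prod_j(1-z_j)$. Then $l^\sigma(t)=0$ by \eqref{eq:action}, while $E_e(t)=1$. So $l^\sigma$ does not cover $l$.
\end{proof}

\subsection{Product systems from affine dynamics}
In general, the criterion of Theorem \ref{thm:unique} is a minimality condition.

Let $G$ be a discrete abelian group. Let $\{f_i\}_{i\in I}$ be a family of affine maps of the dual group $\widehat G$, that is, $f_i(\gamma)=\chi_i\cdot(\gamma\circ\theta_i)$ with $\chi_i\in\widehat G$ and $\theta_i$ an endomorphism of $G$. For a word $p=i_1\cdots i_n$ in the free monoid $\mathbb F_I^+$, write
\[
f_p=f_{i_1}\circ\dots\circ f_{i_n},\qquad f_p(\gamma)=\chi_p\cdot(\gamma\circ\theta_p).
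\]
Then $\theta_{pq}=\theta_q\circ\theta_p$ and $\chi_{pq}=\chi_p\cdot(\chi_q\circ\theta_p)$. Let $P=\mathbb F_I^+\times G$ with the product $(p,g)(q,k)=(pq,\theta_q(g)k)$. This is a right LCM semigroup with $P^*=G$ \cite[Proposition 4.3]{KL}. Put $X_{(p,g)}=\ell^2(\N)^{\otimes|p|}$, where $|p|$ is the length of $p$, and define
\[
xy=\chi_q(g)\,x\otimes y,\qquad x\in X_{(p,g)},\ y\in X_{(q,k)} .
\]
The formula for $\chi_{pq}$ makes this product associative. So $X$ is a product system over $A=\C$. It is compactly aligned, because any two principal right ideals of $P$ are nested or disjoint. We have $C^*(\B)=C(\widehat G)$ and $\ker\lambda=0$.

\begin{prop}\label{prop:affine}
The ideal of functions vanishing on a closed set $Z\subseteq\widehat G$ is $X$-invariant if and only if $f_i(Z)\subseteq Z$ for all $i\in I$. Hence $X$ has the uniqueness property if and only if $\emptyset$ and $\widehat G$ are the only closed sets invariant under all $f_i$.
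\end{prop}
\begin{proof}
Let $w_g$ be the unitary $1\in X_{(e,g)}$. For $y\in X_{(p,e)}$ we have $w_gy=\chi_p(g)\,yw_{\theta_p(g)}$. So in the representation $l^\gamma$ induced from $\gamma\in\widehat G$, a function $b\in C(\widehat G)$ acts on the summand $K_{(p,e)}=\ell^2(\N)^{\otimes|p|}$ as the scalar $b(f_p(\gamma))$.

Let $J$ be the ideal in question. It is the kernel of $\sigma=\bigoplus_{\gamma\in Z}\gamma$. If $Z$ is invariant, then $l^\sigma(J)=0$, so $J$ is $X$-invariant. Conversely, let $J$ be $X$-invariant, and take $b\in J$ and $\gamma\in Z$. Then $l^\gamma(b)\in l^\gamma(M)$. By Lemma \ref{lem:LCM}, $l^\gamma(M)$ acts on $K_{(i,e)}=\ell^2(\N)$ by compact operators. Hence $b(f_i(\gamma))=0$. As $b\in J$ was arbitrary, $f_i(\gamma)\in Z$.

Finally, $J\cap A=0$ if and only if $Z\neq\emptyset$. Now apply Theorem \ref{thm:unique}.
\end{proof}

\begin{ex}
Take $G=\Z$ and a single map, the rotation of the circle by $z\in\mathbb T$. Then $P=\N\times\Z$. The unitary $w=w_1$ satisfies $wx=zxw$ for $x\in X_{(1,0)}$, so it commutes with the core. Thus $\B$ is the trivial line bundle over $\Z$, and $\DD$ is the bundle of the trivial action of $\Z$ on the core of $\OO_\infty$. Neither bundle is aperiodic, and neither depends on $z$. Nevertheless, by Proposition \ref{prop:affine}, $X$ has the uniqueness property exactly when $z$ is not a root of unity.

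Consequently, no condition that depends only on $P$ and the Fell bundles $\B$ and $\DD$ can replace condition (iii) in Theorem \ref{thm:unique}. The example also shows that the uniqueness property does not imply condition (iii) of Theorem \ref{thm:aperiodic}.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AAP} C. A. Akemann, J. Anderson and G. K. Pedersen, \emph{Excising states of $C^*$-algebras}, Canad. J. Math. 38 (1986).

\bibitem{BLS} N. Brownlowe, N. S. Larsen and N. Stammeier, \emph{On $C^*$-algebras associated to right LCM semigroups}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{CKO} T. M. Carlsen, B. K. Kwa\'sniewski and E. Ortega, \emph{Topological freeness for $C^*$-correspondences}, J. Math. Anal. Appl. 473 (2019); arXiv:1801.03142.

\bibitem{CN} J. Christensen and S. Neshveyev, \emph{Isotropy fibers of ideals in groupoid $C^*$-algebras}, arXiv:2308.10768.

\bibitem{CELY} J. Cuntz, S. Echterhoff, X. Li and G. Yu, \emph{$K$-theory for group $C^*$-algebras and semigroup $C^*$-algebras}, Birkh\"auser, 2017.

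\bibitem{Dix} J. Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{Exel} R. Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Amer. Math. Soc., 2017.

\bibitem{Fle} J. Fletcher, \emph{A uniqueness theorem for the Nica-Toeplitz algebra of a compactly aligned product system}, arXiv:1705.00775.

\bibitem{F} N. J. Fowler, \emph{Discrete product systems of Hilbert bimodules}, Pacific J. Math. 204 (2002).

\bibitem{FR} N. J. Fowler and I. Raeburn, \emph{The Toeplitz algebra of a Hilbert bimodule}, Indiana Univ. Math. J. 48 (1999).

\bibitem{KP} E. T. A. Kakariadis and I. A. Paraskevas, \emph{On Fock covariance for product systems and the reduced Hao-Ng isomorphism problem by discrete actions}, arXiv:2403.19764.

\bibitem{KLS} E. G. Katsoulis, M. Laca and C. F. Sehnem, \emph{On Toeplitz algebras of product systems}, arXiv:2409.12458.

\bibitem{KL} B. K. Kwa\'sniewski and N. S. Larsen, \emph{Nica-Toeplitz algebras associated with product systems over right LCM semigroups}, J. Math. Anal. Appl. 470 (2019); arXiv:1706.04951, version of September 2018.

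\bibitem{KM1} B. K. Kwa\'sniewski and R. Meyer, \emph{Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles}, Studia Math. 241 (2018).

\bibitem{KM2} B. K. Kwa\'sniewski and R. Meyer, \emph{$C^*$-irreducible regular inclusions, Galois correspondence and aperiodicity}, arXiv:2609.27518.

\bibitem{KS} B. K. Kwa\'sniewski and W. Szyma\'nski, \emph{Pure infiniteness and ideal structure of $C^*$-algebras associated to Fell bundles}, J. Math. Anal. Appl. 445 (2017); arXiv:1505.05202.

\bibitem{LR} M. Laca and I. Raeburn, \emph{Semigroup crossed products and the Toeplitz algebras of nonabelian groups}, J. Funct. Anal. 139 (1996).

\bibitem{LS} M. Laca and C. F. Sehnem, \emph{Toeplitz algebras of semigroups}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2101.06822.

\bibitem{RW} I. Raeburn and D. P. Williams, \emph{Morita equivalence and continuous-trace $C^*$-algebras}, Amer. Math. Soc., 1998.

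\end{thebibliography}

\end{document}
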